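\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Competing Narratives: A Short Proof of Polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the model of Eliaz and Spiegler (2018), competition among narratives with perfect causal graphs produces exactly two policies, one on each side of the public's ideal point. I give a short, self-contained proof, which identifies the two policies and yields a necessary and sufficient condition for polarization. I also derive their reduction of perfect graphs to causal chains without junction trees. Counterexamples show that each statement needs a correction. Narratives must be able to favor both actions at the same action frequency, and the variables of the chain cannot always be binary.
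\end{abstract}

\section{Introduction}

Why should a public that agrees about its goals split over policy? Eliaz and Spiegler (2018), henceforth ES, locate the cause in the stories that people are told. A narrative in their model is a causal graph fitted to long-run data, and the public adopts whichever narrative and policy promise it the most. Their central equilibrium result, Proposition 3, is a polarization theorem. When the graphs are perfect and the supply of narratives is rich, every equilibrium mixes exactly two policies, which lie on opposite sides of the ideal policy.

In this paper I derive the theorem from an observation about averages. Each narrative promises an outcome that is affine in the policy, and all these lines cross at the status quo. The line with the highest slope is best weakly to the right of the crossing, and the line with the lowest slope is best weakly to its left. Each of the two has a single best policy. Because the status quo is the average of the prevailing policies, one of them lies weakly to its right and one weakly to its left. Hence the two best policies prevail, and no others.

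I also treat the other general result that ES state for perfect graphs, their Proposition 2, according to which a causal chain can imitate any such narrative. It follows by repeatedly replacing a set of nodes with the parents of its last member.

Neither result is true exactly as printed, so I should say precisely what is proved.
\begin{itemize}
\item \textit{Polarization.} ES explain richness as the ability to distort beliefs in favor of either action, and their proof uses it in this sense. Under this hypothesis I prove their full conclusion, and I show that the hypothesis is necessary at the equilibrium frequency. Their formal definition of richness does not imply it, and Section 3 gives a counterexample. I also prove what remains true under the formal definition.
\item \textit{Linear narratives.} I prove the statement with intermediate variables that take finitely many values. ES require two values, and I show that their statement then fails even if the chain may be arbitrarily long.
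\end{itemize}

\noindent\textit{Related literature}

\noindent The belief-formation rule is due to Spiegler (2016). That perfect graphs preserve marginals is known from Spiegler (2017, 2020). ES cite this fact, and I include a proof. The observation that the best narrative depends only on the side of the status quo on which the policy lies comes from the proof in ES. They surround it with separate arguments that exclude a single policy, exclude the status quo and locate the two optima. Applying the observation with weak inequalities, and then using the averaging condition, replaces these arguments.

Reductions of perfect graphs to chains appear in ES, in Eliaz, Spiegler and Weiss (2019) and in Ellis and Thysen (2024). All three use junction trees (Cowell et al.\ (1999)). My argument is an instance of the older and more elementary idea of eliminating variables in reverse order. Eliaz, Spiegler and Weiss (2019, Appendix) bound the false correlation of a binary chain whose variables all have uniform marginals, and the constant $1/e$ below is the limit of their bound. My counterexample requires a bound for arbitrary intermediate marginals. The product rule for correlations along a binary chain can be found in Danks and Glymour (2001).

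The journal version of ES (Eliaz and Spiegler (2020)) reformulates the model. Its online appendix treats correct beliefs about the status quo as a constraint on narratives, and this is the only property of narratives that my polarization argument uses. I have not been able to check the statements and proofs in the body of that version. All comparisons and counterexamples here refer to the 2018 text.

\section{The Model}

There are $n>2$ binary variables $x_1,\dots,x_n$. The first is the action $a$ and the last is the consequence $y$. They are independent, with $p(a=1)=\alpha$ and $p(y=1)=\mu$, where $\alpha,\mu\in(0,1)$. The remaining variables are drawn from a full-support conditional distribution $q(\cdot\mid a,y)$, chosen from a finite set $Q$. Given $\alpha$ and $\mu$, each $q$ determines a joint distribution $p$ with full support.\medskip

\noindent\textit{Narratives and beliefs}

\noindent Let $\mathcal R$ be a collection of directed acyclic graphs (DAGs) $(N,R)$ with $\{1,n\}\subseteq N\subseteq\{1,\dots,n\}$. Write $R(i)$ for the set of parents of node $i$. A \emph{narrative} is a pair $s=(p,R)$, where $p$ comes from some $q\in Q$ and $R\in\mathcal R$. Its belief is
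\begin{equation}\label{factor}
p_R(x_N)=\prod_{i\in N}p(x_i\mid x_{R(i)}).
\end{equation}
Define the \emph{slope} of the narrative by
\[
b(s)=p_R(y=1\mid a=1)-p_R(y=1\mid a=0).
\]
Given $\alpha$, there are finitely many narratives. Let $b_-$ and $b_+$ be their lowest and highest slopes. Both depend on $\alpha$.\medskip

\noindent\textit{Policies and equilibrium}

\noindent A \emph{policy} is a frequency $d\in D=[\varepsilon,1-\varepsilon]$ of the action $a=1$, where $\varepsilon>0$ is small. Anticipatory utility is
\[
U(s,d\mid\alpha)=d\,p_R(y=1\mid a=1)+(1-d)\,p_R(y=1\mid a=0)-C(d-d^*).
\]
The ideal policy $d^*$ is interior to $D$. The cost $C$ is symmetric and strictly convex, with $C(0)=C'(0)=0$.\footnote{In setting up their model, ES ask only for convexity and $d^*\in D$. Their proof of polarization invokes strict convexity, and its conclusion is impossible if $d^*$ is an endpoint. Section 4.1 shows what happens when $C$ is merely convex.}

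\begin{definition}
An equilibrium is a frequency $\alpha$ and a distribution $\sigma$ over pairs $(s,d)$, such that every pair in the support of $\sigma$ maximizes $U(\cdot,\cdot\mid\alpha)$, and $\alpha$ is the mean of $d$ under $\sigma$.
\end{definition}

The next definition distinguishes the formal condition of ES from the property that their proof uses.

\begin{definition}
The pair $(Q,\mathcal R)$ is \emph{rich} if (i) for every $\alpha\in(0,1)$ some narrative has a nonzero slope, and (ii) $Q$ contains the mirror image $q(\cdot\mid 1-a,y)$ of each of its members. The pair is \emph{two-sided at $\alpha$} if $b_-<0<b_+$.
\end{definition}

\section{An Example: One-Sided Narratives}

It is tempting to think that a mirror image reverses a narrative's slope, so that a rich pair is two-sided. But relabeling the actions also turns $\alpha$ into $1-\alpha$. At a fixed $\alpha\neq\frac12$, the two slopes can have the same sign.

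Let $n=3$, $\mu=\frac12$ and $C(\Delta)=\Delta^2$. Let $\mathcal R$ consist of $a\to y$ and the lever DAG $a\to x_2\to y$, both of which are perfect in the sense of Section 4. Let $Q$ consist of the following $q$ and its mirror image:
\[
\begin{array}{c|cccc}
(a,y)&(0,0)&(0,1)&(1,0)&(1,1)\\ \hline
q(x_2=1\mid a,y)&3/5&1/5&2/5&3/5
\end{array}
\]

\begin{claim}
This pair is rich. Yet for some interior $d^*$, there is an equilibrium with no policy below $d^*$.
\end{claim}

\begin{proof}
The DAG $a\to y$ has slope zero. The slope of a lever narrative is
\[
[p(x_2=1\mid a=1)-p(x_2=1\mid a=0)]\cdot[p(y=1\mid x_2=1)-p(y=1\mid x_2=0)].
\]
The first factor is $\frac1{10}$ under $q$ and $-\frac1{10}$ under its mirror image. The second has the sign of $p(x_2=1\mid y=1)-p(x_2=1\mid y=0)$, which equals $(3\alpha-2)/5$ and $(1-3\alpha)/5$, respectively. The two slopes thus have the signs of $3\alpha-2$ and $3\alpha-1$. They never vanish together, so the pair is rich.

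At $\alpha=\frac34$ we have $b_-=0<b_+\le\frac1{10}$. Set $d^*=\frac34-\frac14b_+$. Under either DAG, the law of total probability shows that the policy $d=\alpha$ promises $y=1$ with probability $\mu$. A narrative with slope $b$ therefore yields $\mu+b(d-\frac34)-(d-d^*)^2$. Its best policy is $d^*+\frac12b$, which yields $\mu+\frac14b(b-b_+)$. This is maximal at $b=0$ and at $b=b_+$. Equal weights on the corresponding policies, $d^*$ and $d^*+\frac12b_+$, have mean $\frac34$ and so form an equilibrium.
\end{proof}

\section{Analysis}

A \emph{clique} is a set of nodes, possibly empty, every two of which are linked in some direction.

\begin{definition}
A DAG is \emph{perfect} if $R(k)$ is a clique for every node $k$.
\end{definition}

Fix a perfect DAG, and order its nodes so that all links point forward. Two facts are immediate. First, a clique whose last node is $k$ lies within the clique $\{k\}\cup R(k)$. Second, summing (\ref{factor}) over the nodes after $k$, starting from the last, gives
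\begin{equation}\label{markov}
p_R(x_k\mid\text{all earlier variables})=p(x_k\mid x_{R(k)}).
\end{equation}

\begin{lemma}\label{clique}
If $R$ is perfect, then $p_R(x_S)=p(x_S)$ for every clique $S$.
\end{lemma}

\begin{proof}
The empty clique is trivial. Proceed by induction on the last node $k$ of $S$. The clique $R(k)$ precedes $k$, so (\ref{markov}) and the inductive hypothesis give
\[
p_R(x_k,x_{R(k)})=p(x_{R(k)})\,p(x_k\mid x_{R(k)})=p(x_k,x_{R(k)}).
\]
Since $S\subseteq\{k\}\cup R(k)$, the claim follows by taking marginals.
\end{proof}

In particular, $p_R(a=1)=\alpha$ and $p_R(y=1)=\mu$. The policy $d=\alpha$ therefore promises $y=1$ with probability $\mu$, and
\begin{equation}\label{line}
U(s,d\mid\alpha)=\mu+b(s)(d-\alpha)-C(d-d^*).
\end{equation}

\subsection{Polarization}

Let $d(b)$ be the unique maximizer of $bd-C(d-d^*)$ over $D$. This function of $d$ is strictly concave and has derivative $b$ at the interior point $d^*$. Hence $d(b)-d^*$ has the sign of $b$.

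\begin{proposition}\label{polar}
Let $\mathcal R$ consist of perfect DAGs. In any equilibrium $(\alpha,\sigma)$, the policies that receive positive probability are exactly
\[
d_l=d(b_-)\qquad\text{and}\qquad d_r=d(b_+).
\]
They satisfy $d_l<d^*<d_r$ if and only if $(Q,\mathcal R)$ is two-sided at $\alpha$.
\end{proposition}

\begin{proof}
Let $(s,d)$ be in the support of $\sigma$. If $d\ge\alpha$, then by (\ref{line}) the pair remains optimal when $s$ is replaced with a narrative of slope $b_+$, and so $d=d(b_+)$. Likewise, if $d\le\alpha$, then $d=d(b_-)$. Both cases occur, because $\alpha$ is the mean of $d$. The last assertion holds because $d(b)-d^*$ has the sign of $b$.
\end{proof}

This proves the polarization theorem. If narratives can always favor either action, every equilibrium has exactly two policies, strictly on opposite sides of $d^*$. The pair with which ES illustrate richness is an instance: by the sign computation of Section 3, the levers $x_2\approx a(1-y)$ and $x_2\approx(1-a)(1-y)$ have opposite slopes at every $\alpha\in D$.\medskip

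\noindent\textit{What formal richness delivers}

\noindent Suppose that $(Q,\mathcal R)$ is rich and that $a\to y$ is available, as the proof in ES presumes. Then $b_-\le0\le b_+$, and the two are not both zero. By Proposition \ref{polar}, every equilibrium still has exactly two policies, and $d_l\le d^*\le d_r$. Claim 1 shows that one of these inequalities can be an equality.\medskip

\noindent\textit{The role of strict convexity}

\noindent If $C$ is merely convex, $d(b)$ becomes a set. The same proof shows that two-sidedness puts positive probability on each side of $d^*$, and none on $d^*$ itself. Only the number of policies can change. To see that it does, take any rich pair of perfect narratives and $d^*=\alpha=\frac12$, so that $b_-=-b_+<0$. Let $C'(\Delta)=b_+$ for $\Delta\ge\frac1{10}$. Every policy with $|d-\frac12|\ge\frac1{10}$ is then optimal with a suitable narrative, and every symmetric mixture of these policies forms an equilibrium.

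\subsection{Linear Narratives}

A DAG is \emph{linear} if it is a single chain $a\to z_1\to\cdots\to z_{m-1}\to y$. As in ES, the imitating narrative below need not be drawn from $Q$ and $\mathcal R$.

\begin{proposition}\label{linear}
Let $(p,R)$ be a narrative with $R$ perfect. There exist a linear DAG $R'$ with no more nodes than $R$, and a full-support distribution $p'$ over $a$, $y$ and finite-valued intermediate variables, such that $p'(a,y)\equiv p(a,y)$ and $p'_{R'}(y\mid a)\equiv p_R(y\mid a)$.
\end{proposition}

\begin{proof}
For cliques $S$ and $T$, let $M(S,T)$ be the matrix of conditional probabilities of $x_T$ given $x_S$ under $p_R$, where $x_\varnothing$ is a constant. If $S\cup T$ is a clique, Lemma \ref{clique} says that this matrix is \emph{correct}, meaning that it agrees with $p$.

Start with $S=\{1\}$ and $T=\{n\}$. If $S\cup T$ is not a clique, let $k$ be its last node. One of the two sets contains $k$, and so lies within the clique $\{k\}\cup R(k)$. The other cannot lie within that clique, so it omits $k$ and consists of earlier nodes. By (\ref{markov}), $x_S$ and $x_T$ are independent given $x_{R(k)}$ under $p_R$. Thus,
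\[
M(S,T)=M(S,R(k))\,M(R(k),T).
\]
One factor is correct. The other involves two cliques that precede $k$, and we apply the same step to it. The process ends with a product of correct matrices,
\[
p_R(y\mid a)=\sum_{z_1,\dots,z_{m-1}}p(z_1\mid a)\,p(z_2\mid z_1)\cdots p(y\mid z_{m-1}),
\]
where $z_j=x_{S_j}$ and each step has supplied one clique $S_j$.

If some $S_j$ is empty, then $p_R(y\mid a)$ does not depend on $a$. It equals $p(y)$, and $a\to y$ is the required DAG. Otherwise, every node $k$ that was used is preceded by both a parent and a non-parent. The first two nodes are therefore never used, there are at most $|N|-2$ steps, and the chain has at most $|N|$ nodes.

Take $p'$ to be the objective distribution of $(a,z_1,\dots,z_{m-1},y)$. It may lack full support when the $S_j$ overlap. The Appendix restores full support without changing the belief.
\end{proof}

ES go on to make each $z_j$ binary, by merging all its values but one (Step 3 of their proof). Such a merger generally changes the belief. The next result, proved in the Appendix, shows that no other construction can succeed.

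\begin{proposition}\label{binary}
Let $\alpha=\mu=\frac12$. Every linear narrative with binary variables, of any length, has a slope of at most $1/e$ in absolute value. Some perfect narrative with four binary variables has slope $0.405>1/e$.
\end{proposition}

\section{Conclusion}

Polarization in this model rests on two facts: all narratives agree about the status quo, and the status quo is an average of prevailing policies. Together they select the best policies of the two extreme slopes. Whether these policies straddle the ideal point depends only on the signs of the slopes. The shape of the causal graph matters for how large the slopes can be. Chains lose nothing when their variables may take many values, but they do lose something when the variables are binary. I leave open the largest slope that a perfect DAG with $n$ binary variables can generate.

\section*{References}

\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=0pt}
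\item Cowell, R., A. P. Dawid, S. Lauritzen and D. Spiegelhalter (1999), \textit{Probabilistic Networks and Expert Systems}, Springer.
\item Danks, D. and C. Glymour (2001), ``Linearity Properties of Bayes Nets with Binary Variables,'' \textit{Uncertainty in Artificial Intelligence}; arXiv:1301.2263.
\item Eliaz, K. and R. Spiegler (2018), ``A Model of Competing Narratives,'' arXiv:1811.04232.
\item Eliaz, K. and R. Spiegler (2020), ``A Model of Competing Narratives,'' \textit{American Economic Review} 110, 3786--3816, and Online Appendix.
\item Eliaz, K., R. Spiegler and Y. Weiss (2019), ``Cheating with (Recursive) Models,'' arXiv:1911.01251.
\item Ellis, A. and H. C. Thysen (2024), ``Subjective Causality in Choice,'' arXiv:2106.05957.
\item Spiegler, R. (2016), ``Bayesian Networks and Boundedly Rational Expectations,'' \textit{Quarterly Journal of Economics} 131.
\item Spiegler, R. (2017), ``\,`Data Monkeys': A Procedural Model of Extrapolation from Partial Statistics,'' \textit{Review of Economic Studies} 84.
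\item Spiegler, R. (2020), ``Can Agents with Causal Misperceptions Be Systematically Fooled?'' \textit{Journal of the European Economic Association} 18.
\end{list}

\section*{Appendix: Proofs}

\noindent\textbf{Full support in Proposition \ref{linear}}

\noindent There is nothing to prove if $m=1$, so let $m\ge2$. We first increase the slope slightly in absolute value, and then undo the increase by adding noise.

No $S_j$ contains node 1. Indeed, as long as $S=\{1\}$, a step has either $k=1$ or $1\notin\{k\}\cup R(k)$, and after a step with $k=1$ only earlier nodes remain. All the $z_j$ are therefore functions of $w=(x_2,\dots,x_n)$. Replace $p(a,w)$ with
\[
(1+\eta)\,p(a,w)-\eta\,p(a)p(w),
\]
which is positive for small $\eta>0$. This preserves the distributions of $w$ and of $(a,y)$. It affects only the first link of the chain, and multiplies the slope by $1+\eta$.

Next, independently for each $j=1,\dots,m-1$, replace $z_j$ with probability $t\in(0,1)$ by a fresh draw from its marginal. The joint distribution now has full support, and the individual marginals and the distribution of $(a,y)$ are unchanged. Each transition matrix becomes a mixture of the old matrix, weighted by the probability that neither end of the link is redrawn, and a matrix with identical rows. Any product of transition matrices with a factor of the latter kind has slope zero. Since each $z_j$ belongs to two links, the slope is multiplied by $(1-t)^{2(m-1)}$.

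Choose $t$ so that $(1+\eta)(1-t)^{2(m-1)}=1$. The chain then has the original slope $b$. By Lemma \ref{clique}, whose proof does not use binarity, both narratives assign probability $\mu+b(a-\alpha)$ to $y=1$ given $a$. \hfill$\square$\bigskip

\noindent\textbf{Proof of Proposition \ref{binary}}

\noindent\textit{Step 1: The bound for chains}

\noindent Write $z_0=a$ and $z_m=y$, and let $\rho_j$ be the objective correlation between $z_{j-1}$ and $z_j$. Multiplying the $2\times2$ transition matrices gives
\[
b=\prod_{j=1}^m\frac{\operatorname{Cov}(z_{j-1},z_j)}{\operatorname{Var}(z_{j-1})}=\prod_{j=1}^m\rho_j,
\]
where the second equality uses $\operatorname{Var}(a)=\operatorname{Var}(y)$. Relabel the values of $z_1,\dots,z_m$ in turn so that every $\rho_j\ge0$. This preserves $|b|$, and $p(a\ne y)$ remains $\frac12$. The numbers $t_j=p(z_{j-1}\ne z_j)$ thus satisfy $\sum_jt_j\ge\frac12$.

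Fix a link and drop its index. Let $u,v$ be the probabilities of $(1,1)$ and $(0,0)$, and let $g,h$ be the probabilities of the other two cells. Then $g+h=t$ and $u+v=1-t$. The covariance $uv-gh$ lies in $[0,uv]$, and the product of the two variances is
\[
(u+g)(u+h)(v+g)(v+h)\ge u(u+t)\,v(v+t)=uv(uv+t).
\]
Because $uv\le(1-t)^2/4$, we obtain
\[
\rho\le\sqrt{\frac{uv}{uv+t}}\le\frac{1-t}{1+t}\le e^{-2t}.
\]
Multiplying over the links gives $|b|\le e^{-2\sum_jt_j}\le1/e$.\medskip

\noindent\textit{Step 2: A perfect narrative that exceeds the bound}

\noindent Let $R$ have the links $a\to x_2$, $a\to x_3$, $x_2\to x_3$, $x_2\to y$ and $x_3\to y$. This DAG is perfect. With $z=(x_2,x_3)$, it induces
\[
p_R(y\mid a)=\sum_z p(z\mid a)\,p(y\mid z).
\]
Let $z=(\min\{a,y\},\max\{a,y\})$ with probability $0.9$, and otherwise let $z$ be uniform on $\{0,1\}^2$. The difference $p(z\mid a=1)-p(z\mid a=0)$ is $0.45$ at $z=(1,1)$, $-0.45$ at $z=(0,0)$, and zero elsewhere. At those two values, $p(y=1\mid z)$ equals $0.95$ and $0.05$, respectively. Hence $b=0.45\cdot(0.95-0.05)=0.405$. \hfill$\square$

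\end{document}
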